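# Quantum cloning of phase-conjugate qudits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal universal machine that turns $N$ copies of an unknown $d$-dimensional pure state and $N'$ copies of its complex conjugate into $M$ clones, for all $d$, $N$, $N'$ and $M$. One isometry maximizes the joint fidelity of any number of the clones and of the accompanying anticlones. The single-clone and global fidelities are given explicitly. A conjugate pair is cloned better than an identical pair exactly when $M>(d+2)(1+\sqrt{d+2})/2$, which for qubits is the known threshold $M>6$. We also give a down-conversion scheme for $N'=1$, and determine the best single-clone fidelity attainable by postselection.

&nbsp;

An unknown quantum state cannot be duplicated [1], but it can be copied approximately [2]. When the input consists of $N$ identical qudits, the best way to do so is known. Werner found the machine with the highest global fidelity [3], and Keyl and Werner proved that it also gives the best individual clones [4]. Its joint fidelities for intermediate numbers of clones were computed in Ref. [5], and its ancilla was recently shown to carry optimal copies of the complex conjugate state [6].

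Less is known when part of the input is itself conjugated. For a qubit, $|\psi^*\rangle$ differs from the orthogonal state $|\psi_\perp\rangle$ by a fixed unitary, and Gisin and Popescu discovered that an orthogonal pair is measured more accurately than an identical one [7]. This was extended to many qubits [8] and to one conjugate pair of qudits [9,10]. Cerf and Iblisdir constructed a Gaussian cloner for coherent states with conjugate inputs [11]. Fiurášek, Iblisdir, Massar and Cerf then found the optimal cloner of an orthogonal qubit pair, which beats the standard one for $M>6$ [12]. Kato later obtained the optimal single-clone fidelity for arbitrary numbers of identical and orthogonal qubits [13]. To our knowledge, the optimal cloning of conjugate inputs has remained open in every finite dimension $d\ge3$, as have the fidelities of several clones even for qubits.

What is the best cloner with conjugate inputs in dimension $d$, and does it depend on how many clones are tested together? In this Letter, we exhibit one machine that is optimal for all such tests. No symmetry is assumed of its competitors. We then discuss its realization by parametric down-conversion and the gain available from postselection.

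A simple picture suggests the answer. The input space splits into several irreducible subspaces under rotations of $|\psi\rangle$. If equal numbers of clones and anticlones are added, each of these subspaces reappears exactly once in the symmetric output space. It is natural to carry each one unchanged onto its copy. The main work is to prove that nothing does better.

Let us formulate the problem. We take $d\ge2$, $N,N'\ge0$ and $M>N$, since cloning is trivial for $M\le N$, and we write

$$
r=M-N,\qquad M'=N'+r,\qquad T=N+N'+d .
$$

The input $|\psi;N,N'\rangle=|\psi\rangle^{\otimes N}|\psi^*\rangle^{\otimes N'}$ belongs to the product $\mathcal S_{N,N'}$ of two symmetric subspaces. A machine is an arbitrary isometry $W$ from $\mathcal S_{N,N'}$ to $M$ clones, $M'$ anticlones and an ancilla. Choose $k$ of the clones and $k'$ of the anticlones at random. The figure of merit $F_{k,k'}$ is their joint fidelity with $|\psi;k,k'\rangle$, averaged over this choice and uniformly over $|\psi\rangle$. Machines that produce only clones are included by taking $k'=0$ and blank anticlones.

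We represent $\mathcal S_{N,N'}$ by $N$ bosons in modes $c_1,\dots,c_d$ and $N'$ bosons in modes $c'_1,\dots,c'_d$. Let $J_+=\sum_i c_i^\dagger c_i'^\dagger$ and $J_-=J_+^\dagger$. Our main result is that *the transformation*

$$
V=\left[J_+(J_-J_+)^{-1/2}\right]^{r}:\ \mathcal S_{N,N'}\to\mathcal S_{M,M'} \tag{1}
$$

*maximizes $F_{k,k'}$ simultaneously for all $0\le k\le M$ and $0\le k'\le M'$.*

This transformation is physical. Indeed, $[J_-,J_+]=\mathcal N+d$, where $\mathcal N$ counts the bosons, so $J_-J_+$ is invertible and each factor in Eq. (1) is an isometry. Moreover, $V$ commutes with rotations. Its fidelities are therefore independent of $|\psi\rangle$, and optimality on average implies optimality in the worst case.

To write its action explicitly, we decompose $\mathcal S_{N,N'}$ into the eigenspaces of $J_+J_-$, which we call levels. Level $j$, with $0\le j\le\min(N,N')$, consists of the vectors $J_+^je$, where $e\in\mathcal S_{a,b}$, $J_-e=0$ and $(a,b)=(N-j,N'-j)$. Throughout, $n$ stands for $a+b+d-1$. The commutator gives $J_-J_+^je=j(n+j)J_+^{j-1}e$, so that $\|J_+^je\|^2=j!\,(n+j)!/n!$ for a unit vector $e$.

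The functions $\langle e|\psi;a,b\rangle$ form the space $\mathcal H_{ab}$ of harmonic polynomials of degree $a$ in $\psi$ and $b$ in $\psi^*$. Here harmonic means annihilated by $\sum_i\partial_i\bar\partial_i$, with $\partial_i=\partial/\partial\psi_i$ and $\bar\partial_i=\partial/\partial\psi_i^*$. It is standard [14] that these spaces are mutually orthogonal on the unit sphere, and that

$$
\dim\mathcal H_{ab}=\frac{n}{d-1}\binom{a+d-2}{a}\binom{b+d-2}{b},\qquad
\int d\psi\,|\langle e|\psi;a,b\rangle|^2=\frac{a!\,b!\,(d-1)!}{n!}\|e\|^2 . \tag{2}
$$

Let $\Phi_j^{N,N'}$ be the projection of $|\psi;N,N'\rangle$ on level $j$. Since $J_-|\psi;N,N'\rangle=\sqrt{NN'}\,|\psi;N-1,N'-1\rangle$, its components lie in $\mathcal H_{ab}$ and its squared norm is

$$
p_j^{N,N'}=\frac{N!\,N'!\,(d-1)!}{j!\,(n+j)!}\,\dim\mathcal H_{ab}. \tag{3}
$$

The isometry $V$ sends the normalized vector $J_+^je$ to the normalized vector $J_+^{j+r}e$. Hence

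$$
V|\psi;N,N'\rangle=\sum_j w_j\,\Phi_j^{M,M'},\qquad w_{j+r}=\sqrt{p_j^{N,N'}\big/\,p_{j+r}^{M,M'}}, \tag{4}
$$

with $w_j=0$ for $j<r$. This sequence is nondecreasing, because $2j<T$ and

$$
\frac{w_{j+r-1}^2}{w_{j+r}^2}=\frac{j\,(T+r-j)}{(j+r)(T-j)}=1-\frac{r(T-2j)}{(j+r)(T-j)} . \tag{5}
$$

We now compute the fidelities. We regard an output state as a vector-valued function $f(\psi)$ on the unit sphere, with $\|f\|^2=\int d\psi\,\langle f|f\rangle$. Its level-$j$ part $f_j$ has components in $\mathcal H_{ab}$, where now $(a,b)=(M-j,M'-j)$. For general $f$ we allow negative $j$.

For $h\in\mathcal H_{ab}$, applying the Laplacian verifies the decompositions

$$
\psi_ih=X_ih+|\psi|^2\,Y_ih,\qquad \psi_i^*h=Y_i^\dagger h+|\psi|^2X_i^\dagger h, \tag{6}
$$

where $Y_ih=\bar\partial_ih/n$, $X_i^\dagger h=\partial_ih/n$, $X_ih\in\mathcal H_{a+1,b}$ and $Y_i^\dagger h\in\mathcal H_{a,b+1}$. The daggers are true adjoints, since multiplication by $\psi_i^*$ is adjoint to multiplication by $\psi_i$. Euler's identity gives $\sum_iY_i^\dagger Y_i=b/n$, whence $\sum_iX_i^\dagger X_i=1-b/n$. Harmonicity gives $\sum_iX_i^\dagger Y_i=0$.

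Testing clone $t$ amounts to applying

$$
C_t=\langle\psi|_t=D_t+U_t,\qquad D_t=\sum_iX_i^\dagger\langle i|_t,\qquad U_t=\sum_iY_i^\dagger\langle i|_t .
$$

After the test we count levels with respect to $(M-1,M')$, so $D_t$ preserves $j$ and $U_t$ lowers it by one. The new level $j$ has degrees $(a-1,b)$, and on it

$$
D_tD_t^\dagger=\alpha_j,\quad U_tU_t^\dagger=1-\alpha_j,\quad D_tU_t^\dagger=0,\qquad \alpha_j=\frac{a+d-2}{n-1}. \tag{7}
$$

From $|\psi;M,M'\rangle=C_t^\dagger|\psi;M-1,M'\rangle$ we get $\Phi_j^{M,M'}=D_t^\dagger\Phi_j^{M-1,M'}+U_t^\dagger\Phi_{j-1}^{M-1,M'}$. Therefore

$$
C_t\sum_jw_j\Phi_j^{M,M'}=\sum_j(Pw)_j\,\Phi_j^{M-1,M'},\qquad (Pw)_j=\alpha_jw_j+(1-\alpha_j)w_{j+1}. \tag{8}
$$

Testing an anticlone gives the same formula with $a$ and $b$ interchanged. Let $\mathcal P$ be the product of the $k+k'$ successive maps, each taken with the current numbers of clones and anticlones. The fidelities of $V$ are then

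$$
F_{k,k'}=\sum_{j\ge0}p_j^{M-k,M'-k'}\,(\mathcal Pw)_j^2 . \tag{9}
$$

When all the clones are tested, only the term $j=0$ remains. The result is the squared overlap of the state (4) with the target,

$$
F_{M,0}=F_{M,M'}=\Bigl(\sum_j\sqrt{p_j^{N,N'}\,p_{j+r}^{M,M'}}\Bigr)^2 . \tag{10}
$$

For a single clone, we define

$$
\rho_j=\frac{a(M+b+d-1)}{n}=M-\frac{j(b+d-1)}{n}. \tag{11}
$$

Equation (3) gives, for $j\ge0$,

$$
\alpha_j\,p_j^{M-1,M'}=\frac{\rho_j}{M}\,p_j^{M,M'},\qquad
(1-\alpha_{j-1})\,p_{j-1}^{M-1,M'}=\Bigl(1-\frac{\rho_j}{M}\Bigr)p_j^{M,M'} . \tag{12}
$$

It follows that $1-F_{1,0}=\sum_jp_j^{M-1,M'}\alpha_j(1-\alpha_j)(w_{j+1}-w_j)^2$. Inserting Eqs. (5) and (12), and returning to the input labels $(a,b)=(N-j,N'-j)$, we find

$$
M(1-F_{1,0})=\sum_jp_j^{N,N'}\frac{(a+d-1)(b+d-1)}{n(n+1)}\left(\sqrt{j+r}-\sqrt{\frac{j(T+r-j)}{T-j}}\right)^2 .
$$

Let $\tilde p_j$ be the probabilities (3) evaluated in dimension $d+1$. They satisfy $(d-1)\tilde p_j=p_j^{N,N'}(a+d-1)(b+d-1)(n+1)/[n(T-j)]$, so that

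$$
F_{1,0}=1-\frac{(d-1)\,r^2}{M}\sum_{j=0}^{\min(N,N')}\frac{\tilde p_j}{\left[\sqrt{(j+r)(T-j)}+\sqrt{j(T+r-j)}\right]^2}. \tag{13}
$$

By symmetry, the anticlones obey $M'(1-F_{0,1})=M(1-F_{1,0})$. For $N'=0$, Eqs. (10) and (13) reduce to the results of Refs. [3,4]. For $d=2$, the optimal value of $F_{1,0}$ is due to Kato [13].

We can now compare conjugate and identical inputs. For $N=N'=1$,

$$
F_{1,0}=1-\frac{d-1}{M(d+1)}\left[\frac{d(M-1)}{d+2}+\frac{\bigl(\sqrt{M(d+1)}-\sqrt{M+d}\bigr)^2}{d^2}\right]. \tag{14}
$$

At $d=2$ this is the fidelity $\frac12\bigl(1+\sqrt{(M+2)/3M}\bigr)$ of Ref. [12]. An identical pair gives $1-(d-1)(M-2)/[M(d+2)]$. Setting $x=M/(d+2)$ and squaring once, we see that Eq. (14) is larger if and only if $(d+1)(4x+d)^2<4M(M+d)$. This simplifies to $(2x-1)^2>d+2$, that is,

$$
M>\tfrac12(d+2)\bigl(1+\sqrt{d+2}\bigr). \tag{15}
$$

Two limits of Eq. (13) are of interest. As $M\to\infty$, the error tends to $(d-1)\sum_j\tilde p_j/(\sqrt{T-j}+\sqrt j)^2$. The optimal single-clone fidelity converges to the optimal estimation fidelity [15], so this is the least error in estimating $|\psi\rangle$ from $|\psi;N,N'\rangle$. For $N=N'=1$ it agrees with Ref. [10]. Each denominator lies between $T$ and $2T$, while $N+N'$ identical copies give the error $(d-1)/T$. Thus any input with $N,N'\ge1$ wins for large $M$, though the estimation error never drops by more than half.

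Alternatively, let $N$, $N'$ and $M$ grow in fixed proportions at fixed $d$. The identity $\langle J_+J_-\rangle=NN'$ in dimension $d+1$ reads $\sum_j\tilde p_j(N-j)(N'-j)=d\sum_j\tilde p_j\,j$. Hence $j$ concentrates within $O(\sqrt T)$ of $\min(N,N')$, and bounded convergence gives

$$
M(1-F_{1,0})\to(d-1)\,\frac{(M-N)^2}{\bigl(\sqrt{NM'}+\sqrt{N'M}\bigr)^2}. \tag{16}
$$

This is $d-1$ times the number of noise photons added by the Gaussian amplifier of Ref. [11].

We turn to the proof of optimality. It combines a weighted Cauchy–Schwarz inequality with a Casimir operator, a tool introduced into cloning by Keyl and Werner [4]. For sequences $u$ on the levels of $(M-1,M')$, define

$$
(Qu)_j=q_ju_j+(1-q_j)u_{j-1},\qquad q_j=\min(1,\rho_j/M).
$$

Both $P$ and $Q$ average neighboring terms, so they preserve positivity and monotonicity. We claim that, *for any $M\ge1$ and $M'\ge0$, any positive nondecreasing sequences $w$ and $u$, and any $f$ with finitely many levels,*

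$$
\frac1M\sum_{t=1}^M\sum_j\frac{u_j}{(Pw)_j}\,\|(C_tf)_j\|^2\le\sum_j\frac{(Qu)_j}{w_j}\,\|f_j\|^2 . \tag{17}
$$

The anticlones and the ancilla are spectators in this statement. We first establish some operator relations on a fixed level, writing $\mathsf D=\sum_tD_t^\dagger D_t$, $\mathsf U=\sum_tU_t^\dagger U_t$ and $\rho=\rho_j$. When $a=0$, we have $\rho=0$ and all terms containing $D_t$ are absent.

By Eq. (7), $D_t^\dagger D_t/\alpha_j$ and $U_t^\dagger U_t/(1-\alpha_{j-1})$ are mutually orthogonal projectors. Consequently,

$$
\frac{\mathsf D}{\alpha_j}+\frac{\mathsf U}{1-\alpha_{j-1}}\le M . \tag{18}
$$

Next, write $f$ in terms of its coefficient tensor, and let $\chi_t$ contract the first $\psi$ index with clone $t$. By Eq. (2), $\|D_tf\|^2/\|f\|^2$ equals $a/n$ times the expectation of $\chi_t^\dagger\chi_t$ in the normalized tensor. We have $\chi_t\chi_t^\dagger=d$ and $\|\chi_s\chi_t^\dagger\|=1$ for $s\ne t$. This yields the familiar monogamy bound $\sum_t\chi_t^\dagger\chi_t\le M+d-1$, and so

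$$
\mathsf D\le a(M+d-1)/n\le\rho . \tag{19}
$$

To go further, we introduce two Hermitian operators acting on the polynomial and on clone $t$,

$$
S_t=n\sum_{i,l}Y_l^\dagger Y_i\,|i\rangle\langle l|_t,\qquad B_t=\sum_{i,l}X_l^\dagger X_i\,|i\rangle\langle l|_t .
$$

The Cauchy–Schwarz inequality and $\sum_iY_i^\dagger Y_i=b/n$ give $S_t\le b$. Put $f^i=\langle i|_tf$. Equation (6) gives

$$
(n+1)(U_t^\dagger U_tf)^i=\bar\partial_i\Bigl(\sum_l\psi_l^*f^l-|\psi|^2D_tf\Bigr),\qquad
(n+1)(B_tf)^i=\sum_l\partial_l\Bigl(\psi_if^l-\frac{|\psi|^2}{n}\bar\partial_if^l\Bigr).
$$

We carry out the derivatives and project on $\mathcal H_{ab}$, which removes the terms still proportional to $|\psi|^2$. The result is

$$
(n+1)U_t^\dagger U_t=1+S_t-D_t^\dagger D_t,\qquad (n+1)B_t=1+nD_t^\dagger D_t-S_t/n . \tag{20}
$$

Define $K$ by the first of the following expressions. The second follows from Eq. (20):

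$$
K=n\mathsf D+\sum_t(b-S_t)-n\rho=(n-1)\mathsf D-(n+1)\mathsf U+M(b+1)-n\rho . \tag{21}
$$

This operator has a form that makes no reference to the level. Rotations act on the clones through $E_{il}=\sum_t|i\rangle\langle l|_t$, and on $\mathcal H_{ab}$ through $\ell_{il}=\psi_i^*\bar\partial_l-\psi_l\partial_i$. With $\sigma_{st}$ the swap of two clones, and summation over $i$ and $l$ understood,

$$
E_{il}E_{li}=Md+2\sum_{s<t}\sigma_{st},\qquad
\ell_{il}\ell_{li}=a(a+d-1)+b(b+d-1),\qquad
E_{il}\ell_{li}=\sum_tS_t-n\mathsf D .
$$

The last relation is obtained by projecting each term of $\ell_{li}$ on $\mathcal H_{ab}$. Let $\Omega=(E_{il}+\ell_{il})(E_{li}+\ell_{li})$ be the total Casimir operator. Using $M'=M-a+b$, we obtain

$$
K=\sum_{s<t}(\sigma_{st}-1)+\tfrac12\bigl[M'(M'+d-1)-\Omega\bigr]. \tag{22}
$$

Thus $K$ commutes with every operator invariant under rotations and under permutations of the clones.

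The last relation we need is

$$
Z\equiv n(n-1)\mathsf D-aK\le(a+d-2)R,\qquad R\equiv n\rho=a(M+b+d-1). \tag{23}
$$

We prove it for all $M\ge0$ by induction on $a$. Both sides vanish for $a=0$. For $a\ge1$, let $f$ be a common eigenvector of the commuting operators $\mathsf D$ and $K$, with $Zf=\zeta f$. If $\mathsf Df=0$, which includes the case $M=0$, then $K\ge-R$ gives $\zeta\le aR$, as required. Otherwise the vectors $g_t=D_tf$ are not all zero.

Let hats denote quantities for the degrees $(a-1,b)$ and the $M-1$ clones other than $t$. Equation (7), the definition of $B_s$, and Eq. (22) give

$$
D_t\mathsf D=\alpha_jD_t+\sum_{s\ne t}\hat B_sD_t\sigma_{st},\qquad
D_tK=\hat KD_t+\sum_{s\ne t}D_t(\sigma_{st}-1).
$$

Combining them,

$$
\zeta g_t=\bigl[n(a+d-2)+a(M-1)-a\hat K\bigr]g_t+\sum_{s\ne t}G_sD_t\sigma_{st}f, \tag{24}
$$

where, by Eq. (20),

$$
G_s=n(n-1)\hat B_s-a=(n-1)^2\hat D_s^\dagger\hat D_s+(b-\hat S_s)+d-2\ \ge\ 0 .
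$$

The vector $D_t\sigma_{st}f$ is $g_s$ with clone $t$ renamed $s$. Positivity of $G_s$ therefore implies

$$
|\langle g_t,G_sD_t\sigma_{st}f\rangle|\le\tfrac12\langle g_t,G_sg_t\rangle+\tfrac12\langle g_s,G_tg_s\rangle .
$$

By Eq. (21), we also have $\sum_{s\ne t}G_s=(n-1)(n-2)\hat{\mathsf D}+\hat K+\hat R+(M-1)(d-2)$. Taking the scalar product of Eq. (24) with $g_t$ and summing over $t$, we arrive at

$$
\zeta\sum_t\|g_t\|^2\le\sum_t\bigl\langle g_t,\bigl[(a+d-2)(n+M-1)+\hat R+\hat Z\bigr]g_t\bigr\rangle .
$$

The induction hypothesis is $\hat Z\le(a+d-3)\hat R$. Since $R=\hat R+n+M-1$, Eq. (23) follows.

We can now prove Eq. (17). Both sides are quadratic forms invariant under rotations and permutations. They are thus block diagonal in the eigenspaces of $K$, and we may assume $Kf=\kappa f$. Choose numbers $\theta_j\in[\alpha_j,1]$ and set

$$
x_j=\frac{\langle f_j,\mathsf Df_j\rangle}{\theta_j},\qquad y_j=\frac{\langle f_j,\mathsf Uf_j\rangle}{1-\theta_{j-1}} .
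$$

In our choices below, the numerator of $y_j$ vanishes whenever $\theta_{j-1}=1$, and we then put $y_j=0$. Since $(C_tf)_j=D_tf_j+U_tf_{j+1}$, the Cauchy–Schwarz inequality gives

$$
\sum_t\|(C_tf)_j\|^2\le\bigl[\theta_jw_j+(1-\theta_j)w_{j+1}\bigr]\Bigl(\frac{x_j}{w_j}+\frac{y_{j+1}}{w_{j+1}}\Bigr).
$$

The square bracket is at most $(Pw)_j$, because $w$ is nondecreasing. The left side of Eq. (17) is therefore at most $\sum_j(u_jx_j+u_{j-1}y_j)/(Mw_j)$. As $u$ is positive and nondecreasing, it suffices to arrange that

$$
x_j\le\rho_j\|f_j\|^2,\qquad x_j+y_j\le M\|f_j\|^2 . \tag{25}
$$

We check this on each level with $f_j\ne0$, normalizing $\|f_j\|=1$.

If $\kappa\le0$, take $\theta_j=\alpha_j$. The second condition is Eq. (18). Together with Eq. (21), it gives

$$
\kappa=(a+d-2)x_j+(b+1)(M-y_j)-n\rho\ \ge\ n(x_j-\rho),
$$

which implies the first.

If $\kappa>0$, take $\theta_j=\min\{1,\ \alpha_j+\kappa/[M(n-1)]\}$. Equation (23) and $a/n\le\rho/M$ give

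$$
\langle\mathsf D\rangle\le\rho\Bigl[\alpha_j+\frac{\kappa}{M(n-1)}\Bigr].
$$

With Eq. (19), this proves $x_j\le\rho$. Next, Eqs. (21) and (23) give

$$
(n+1)\langle\mathsf U\rangle\le(b+1)(M-\rho)-\frac{b+d-1}{n}\,\kappa .
$$

The left side is nonnegative, so $M-\rho>0$. Then Eq. (11) shows that $1\le j\le M$ and $(b+d-1)/n\ge(M-\rho)/M$. Hence

$$
\langle\mathsf U\rangle\le(M-\rho)\Bigl[1-\alpha_{j-1}-\frac{\kappa}{M(n+1)}\Bigr]\le(M-\rho)(1-\theta_{j-1}),
$$

that is, $y_j\le M-\rho$. This establishes Eq. (25), and with it Eq. (17).

The same inequality holds for anticlones, with $(\psi,a,M)$ and $(\psi^*,b,M')$ interchanged. Let $f=W|\psi;N,N'\rangle$ be the output of any machine. We apply Eq. (17) to each of the $k+k'$ tests, starting from the last with $u=\mathcal Pw$. If $\mathcal Q$ denotes the product of the corresponding maps $Q$, we obtain

$$
F_{k,k'}\le\sum_{j\ge r}\frac{(\mathcal Q\mathcal Pw)_j}{w_j}\,\|f_j\|^2 . \tag{26}
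$$

Since $f_j=0$ for $j<r$, the sequence $w$ may be allowed to vanish there, by using $w+\varepsilon$ and letting $\varepsilon\to0$.

Now take $w$ from Eq. (4). As $W$ is an isometry, $\|f_j\|^2=p_{j-r}^{N,N'}=w_j^2\,p_j^{M,M'}$. Equation (12) states that $Q$ is the adjoint of $P$ with respect to the weights $p_j$. Therefore

$$
F_{k,k'}\le\sum_jp_j^{M,M'}w_j\,(\mathcal Q\mathcal Pw)_j=\sum_jp_j^{M-k,M'-k'}(\mathcal Pw)_j^2 .
$$

This is the value (9) reached by $V$, which completes the proof.

When $\min(N,N')=1$, the optimal machine can be realized probabilistically by the stimulated down-conversion scheme of Refs. [12,16], now with $d$ signal and $d$ idler modes. The originals enter the signal modes and the conjugates enter the idler modes. A crystal of gain $\gamma$ applies

$$
e^{\gamma(J_+-J_-)}=e^{J_+\tanh\gamma}\,(\cosh\gamma)^{-(\mathcal N+d)}\,e^{-J_-\tanh\gamma}.
$$

On these inputs $J_-^2=0$. Conditioned on $M'$ photons in the idler modes, the evolution is thus proportional to

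$$
J_+^r\Bigl(1-\frac{\sinh^2\gamma}{r+1}\,J_+J_-\Bigr).
$$

The operator $J_+J_-$ equals $0$ on level $0$ and $T-2$ on level $1$. On each level $J_+^r$ is a positive multiple of $V$, and the multiple on level $1$ is $\sqrt{(r+1)(T-1)/(T+r-1)}$ times that on level $0$. The conditional evolution is therefore proportional to $V$ when

$$
\sinh^2\gamma=\frac{1}{T-2}\left[r+1-\sqrt{\frac{(r+1)(T+r-1)}{T-1}}\right]. \tag{27}
$$

For a qubit pair, $T=4$ and $r=M-1$, and this is the gain found in Ref. [12].

Our argument also settles how much postselection can improve a single clone. A probabilistic machine has $W^\dagger W\le1$, and its average fidelity conditioned on success is $F_{1,0}/\|f\|^2$. Let $L=\min(M,M')$, and consider the block of $QP$ with indices $r\le j\le L$. It is tridiagonal with positive entries on its three diagonals, and it preserves nonnegative nondecreasing vectors. By power iteration, the eigenvector $w$ of its largest eigenvalue $\lambda$ is positive and nondecreasing. Equation (26) then bounds the conditional fidelity by $\lambda$. The bound is attained by $f\propto\sum_jw_j\Phi_j^{M,M'}$, which is produced by attenuating the input levels and applying $V$.

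To find $\lambda$, we write

$$
M\,[(1-QP)w]_j=A\,(w_j-w_{j-1})+A'\,(w_j-w_{j+1}),
$$

$$
A=\frac{j(a+d-1)(b+d-1)}{n(n+1)},\qquad A'=\frac{ab(n+j)}{n(n-1)},
$$

with $A'=0$ when $ab=0$. For $m=L-j$, these are the coefficients of the recurrence $x\,h_m=A(h_m-h_{m+1})+A'(h_m-h_{m-1})$ obeyed by the Hahn polynomials [17]

$$
h_m(x)={}_3F_2\bigl(-m,\ m+|N-N'|+d-1,\ -x;\ d-1,\ -L;\ 1\bigr).
$$

The best postselected fidelity is thus

$$
F^{\rm post}=1-x_1/M, \tag{28}
$$

where $x_1$ is the smallest zero of $h_{\min(N,N')+1}$. For $d=2$, $N'=1$ and $N\ge1$, solving the quadratic gives

$$
F^{\rm post}=\frac{N+1}{N+3}+\frac{3(N-1)+\sqrt{(N-1)^2+8(N+1)(M-N+1)(M+2)/(N+2)}}{2M(N+3)} .
$$

This coincides with the expression for $N'=1$ reported at the end of Ref. [12]. That expression is therefore optimal among all probabilistic machines, but in general it cannot be reached deterministically. For $N=2$ and $M\to\infty$, it tends to $(6+\sqrt6)/10\approx0.8449$, whereas Eq. (13) gives $38/45\approx0.8444$.

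To conclude, we have determined the optimal universal cloner for any numbers of identical and conjugate qudits. The same isometry is best for one clone, for all clones, and for every intermediate test, and its $M-N+N'$ anticlones are optimal as well. The advantage found for orthogonal qubits persists in every dimension, with the exact threshold (15) for a pair. We have not treated the trade-off that arises when a different number of anticlones is required.

&nbsp;

[1] W. K. Wootters and W. H. Zurek, Nature **299**, 802 (1982); D. Dieks, Phys. Lett. A **92**, 271 (1982).

[2] V. Bužek and M. Hillery, Phys. Rev. A **54**, 1844 (1996); N. Gisin and S. Massar, Phys. Rev. Lett. **79**, 2153 (1997).

[3] R. F. Werner, Phys. Rev. A **58**, 1827 (1998).

[4] M. Keyl and R. F. Werner, J. Math. Phys. **40**, 3283 (1999).

[5] Y.-N. Wang *et al.*, arXiv:1104.4014.

[6] V. Brzić, D. Grinko, M. Studziński, and M. T. Quintino, arXiv:2603.23628.

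[7] N. Gisin and S. Popescu, Phys. Rev. Lett. **83**, 432 (1999).

[8] E. Bagan, M. Baig, and R. Muñoz-Tapia, arXiv:quant-ph/0012045.

[9] X.-F. Zhou, Y.-S. Zhang, and G.-C. Guo, arXiv:quant-ph/0603237.

[10] J. Fiurášek, arXiv:quant-ph/0606156.

[11] N. J. Cerf and S. Iblisdir, Phys. Rev. Lett. **87**, 247903 (2001).

[12] J. Fiurášek, S. Iblisdir, S. Massar, and N. J. Cerf, arXiv:quant-ph/0110016.

[13] G. Kato, Phys. Rev. A **82**, 032314 (2010).

[14] G. B. Folland, Proc. Am. Math. Soc. **47**, 401 (1975); W. Rudin, *Function Theory in the Unit Ball of* $\mathbb C^n$ (Springer, 1980), Chap. 12.

[15] J. Bae and A. Acín, Phys. Rev. Lett. **97**, 030402 (2006).

[16] C. Simon, G. Weihs, and A. Zeilinger, Phys. Rev. Lett. **84**, 2993 (2000).

[17] R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 9.5.
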